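# The Diversity-Multiplexing Tradeoff of Two-way MIMO Channels with Finite Coherence Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feedback raises the diversity order of a fading link by letting the transmitter spend large power on rare channel states. When the channel has to be learned and the feedback crosses a noisy fading link, the known results concern particular protocols with a prescribed number of rounds. We study the best performance of *any* protocol on an $m\times n$ FDD link. A fading block has $T$ forward symbols, each followed by $\ell$ feedback symbols. Neither node knows either channel, and both have average power $\mathsf{SNR}$.

Our main result is that, for $\ell m\ge n$ and $mn>1$, the optimal diversity order at multiplexing gain $r$ is exactly
$$\Phi_T-1-nrT,\qquad \Phi_t=1+n(\Phi_{t-1}+\dots+\Phi_{t-m}),$$
for every $0<r<\min(m,n)$ and all sufficiently large $T$. Noiseless feedback of the whole channel output does no better. For $\ell m<n$ the noisy link does cause a loss. The optimal diversity order is then within constant factors of $T\lambda^T$, where $\lambda$ is explicit and strictly smaller than the growth rate of $\Phi_T$.

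## I. Introduction

Power control based on channel state information greatly improves the diversity-multiplexing tradeoff of Zheng and Tse [3]. If the receiver knows the channel and the feedback is noiseless, the diversity order grows without bound in the number of feedback levels [4], and similar gains hold for ARQ [5]. Real nodes learn the channel from noisy pilots and report on it over another fading channel. Both steps use up the coherence interval whose state is being learned.

The two-way model that captures this was introduced by Steger and Sabharwal [6] for reciprocal channels. Aggarwal and Sabharwal [1] treated frequency division duplex (FDD) systems. They combined power-controlled training with power-controlled feedback and reached diversity order $mn(mn+1)$ as $r\to0$ with one feedback message. In [2] they reached $mn+(mn)^2+\dots+(mn)^K$ with $K$ rounds of training. These are outage results for specific protocols, and they do not charge for the time that the rounds take. Two questions remain. How reliable can a two-way link with a given coherence time be? And does the imperfection of the feedback link cost anything?

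In this paper we answer both questions, for the actual error probability and with every symbol counted. We place no restriction on the code, the feedback signal or the number of rounds. The answer depends on whether $\ell m\ge n$, that is, whether the transmitter observes at least as many dimensions per slot as the receiver. If it does, we find the tradeoff exactly, and it equals the tradeoff with noiseless output feedback. If it does not, we find the diversity order up to a constant factor, and it is exponentially smaller in $T$. In the symmetric model of [1], where $\ell=1$, the noisy link is therefore free exactly when $m\ge n$.

We reach these results in three steps. The first is a converse for noiseless feedback. It shows that pilot powers can grow no faster than a generalized Fibonacci sequence, and that the last two symbols of the block determine the slope in $r$.

The second is a protocol that meets this converse over the noisy link. The transmitter probes one direction at a time with rising power, and the receiver returns the amplitude of what it received. The nodes need not agree on a channel estimate.

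The third treats $\ell m<n$. Here the limiting event is a simultaneous fade of both links. We prove a second converse and match its order with a power-controlled feedback scheme.

Several ingredients come from earlier work. Raising the pilot power after each failed pilot is the idea of [2], and power-controlled feedback is from [1]. Returning a received pilot is used in Echo-MIMO [7], and feedback after each antenna's pilot is studied in [8]. Our converses compare the channel with an auxiliary one, in the spirit of [9]. The corresponding problem for two messages on unfaded Gaussian links is studied in [10].

Section II gives the model and summarizes the results. Sections III, IV and V carry out the three steps. Section VI gives numerical values, Section VII extends the results to correlated fading, and Section VIII concludes.

## II. Preliminaries

### A. Two-way Channel Model

The transmitter has $m$ antennas, the receiver has $n$, and $M=\min(m,n)$. A fading block consists of $T\ge2$ slots. Slot $t$ is one use of the forward band followed by $\ell\ge 1$ uses of the feedback band:
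$$y_t=Hx_t+v_t,\qquad Z_t=H_fU_t+V_t .$$
Here $x_t\in\mathbb C^m$, $y_t\in\mathbb C^n$, $U_t\in\mathbb C^{n\times\ell}$ and $Z_t\in\mathbb C^{m\times\ell}$. All entries of $H$, $H_f$ and the noises are independent $\mathcal{CN}(0,1)$. The matrices $H$ and $H_f$ are constant over the block and unknown to both nodes. Matrix norms are Frobenius norms.

### B. Protocols

The message $\mu$ is uniform on a set $\mathcal M$, and the nodes may share independent randomness $\xi$. A protocol takes $x_t$ to be any function of $(\mu,\xi,Z_1,\dots,Z_{t-1})$ and $U_t$ to be any function of $(\xi,y_1,\dots,y_t)$. The receiver decides on $\mu$ from $(\xi,y_1,\dots,y_T)$. The long-term power constraints are
$$\mathbb E\sum_t\|x_t\|^2\le T\,\mathsf{SNR},\qquad \mathbb E\sum_t\|U_t\|^2\le \ell T\,\mathsf{SNR}.$$
Protocols with fewer rounds, quantized feedback or delayed feedback are special cases.

By *noiseless feedback* we mean that $x_t$ may be any function of $(\mu,\xi,y_1,\dots,y_{t-1})$. This includes every protocol above, since $H_f$ and the $V_t$ can be made part of $\xi$.

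### C. Diversity-Multiplexing Tradeoff

A family of protocols has multiplexing gain $r$ if $\log|\mathcal M|/(T\log\mathsf{SNR})\to r$ as $\mathsf{SNR}\to\infty$ with $T$ fixed. Its diversity order is $\liminf(-\log P_e/\log\mathsf{SNR})$, where $P_e$ is the error probability. Let $d(r)$ be the supremum of the diversity order over all such families, and let $d_{\rm id}(r)\ge d(r)$ be the supremum with noiseless feedback. We write $b=rT$, and we use $\doteq$ and $\dot\le$ for exponential equality and inequality as in [3].

Put
$$\omega=\min(n,\ell m),\qquad N=\lceil mn/\omega\rceil,\qquad w_j=\min\{\omega,\;mn-(j-1)\omega\}\quad(1\le j\le N).$$
The $w_j$ are positive integers with sum $mn$, and $w_1=\omega$. Define $F_t=\Phi_t=0$ for $t\le0$, and for $t\ge1$
$$F_t=1+\sum_{j=1}^Nw_jF_{t-j},\qquad \Phi_t=1+n\sum_{j=1}^m\Phi_{t-j}.\tag{1}$$
If $\ell m\ge n$, then $N=m$ and $F_t=\Phi_t$. By induction, both sequences increase and
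$$F_{t+1}-F_t\ge1+(mn-1)F_{t+1-N}\qquad(t\ge0).\tag{2}$$

Let $mn>1$. Define $\lambda,\Lambda>1$ by $\sum_jw_j\lambda^{-j}=1$ and $n\sum_{j=1}^m\Lambda^{-j}=1$. The positive sequence $F_t+1/(mn-1)$ obeys (1) without the constant term, so $F_t=\Theta(\lambda^t)$. Likewise $\Phi_t=\Theta(\Lambda^t)$. If $\ell m<n$, then $\lambda<\ell m+1\le n\le\Lambda$.

### D. Summary of Results

The results in Table I hold when
$$mn>1\quad\text{and}\quad 0<r\le M\Big(1-\frac{C_0\log T}{T}\Big),\tag{3}$$
where $C_0$ is a sufficiently large constant depending only on $m,n,\ell$. Every fixed $r\in(0,M)$ satisfies (3) once $T$ is large. The first two rows also hold for all $m,n$ and all $T\ge2$ when $0<r\le1/T$.

**Table I. Optimal tradeoffs over all protocols.**

| Feedback link | Optimal diversity order | Result |
|---|---|---|
| Noiseless | $\Phi_T-1-nrT$ | Theorems 1 and 3 |
| Noisy, $\ell m\ge n$ | $\Phi_T-1-nrT$ | Theorem 3 |
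| Noisy, $\ell m<n$ | $\Theta(T\lambda^T)$, with $\lambda<\Lambda$ | Theorem 4 |

## III. Noiseless Feedback: A Limit for All Protocols

In the converses, $\rho=\mathsf{SNR}$. The letters $c$ and $C$ denote positive constants that do not depend on $\rho$ and may change from line to line.

*Example 1 ($m=n=2$):* A pilot of power $\rho$ from antenna 1 is lost in the noise with probability about $\rho^{-2}$. After such a loss the transmitter can afford power $\rho^3$ on antenna 2. Both pilots are lost with probability about $\rho^{-8}$, which pays for $\rho^9$ on antenna 1. A fade of depth 9 on antenna 1 implies the earlier fade of depth 1, so the next exponent is $1+2(9+3)=25$. These exponents are the numbers $\Phi_t$. ∎

To show that no protocol does better, we compare the channel with one in which a link is switched off.

**Lemma 1.** *Consider an initial segment of the exchange. Let the matrices $X$ and $U$ collect its forward and feedback inputs, and put*
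$$\Delta=\det(I+X^\dagger X)^n,\qquad \Delta^f=\det(I+U^\dagger U)^m .$$
*Let $\mathbb P$ be the joint law of $\mu$, $\xi$ and the outputs in the segment. Let $\mathbb P^f$ be this law when $H_f$ is replaced by $0$, and $\mathbb P^0$ the law when both channels are replaced by $0$. Then*
$$d\mathbb P/d\mathbb P^f\ge1/\Delta^f,\qquad d\mathbb P/d\mathbb P^0\ge1/(\Delta\Delta^f).$$
*With noiseless feedback, $d\mathbb P/d\mathbb P^0\ge1/\Delta$. In that case the law of $y_t$ given $\mu$, $\xi$ and $Y_{t-1}=[y_1\cdots y_{t-1}]$ is $\mathcal{CN}(Y_{t-1}c_t,\sigma_t^2I)$, where*
$$\sigma_t^{2n}=\Delta_t/\Delta_{t-1},\qquad \|c_t\|^2\le\sigma_t^2\le1+\|x_t\|^2 .$$
*A subscript $t$ on $\Delta$ or $\Delta^f$ refers to the inputs of the first $t$ slots.*

*Proof.* Fix $\mu$ and $\xi$, and let $\varphi$ denote standard Gaussian densities. Given the channels, the outputs $(Y,Z)$ have density $\varphi(Y-HX)\varphi(Z-H_fU)$. Here $X$ and $U$ are determined by the point $(Y,Z)$, so they are constants when we integrate over the channels. If $Y$ has $t$ columns, integrating the first factor over $H$ gives
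$$\pi^{-nt}\Delta^{-1}\exp\big(-\operatorname{tr}Y(I+X^\dagger X)^{-1}Y^\dagger\big)\ge\Delta^{-1}\varphi(Y).$$
The second factor is treated in the same way, and it is absent with noiseless feedback. This proves the three inequalities.

Gaussian conditioning, with $X=[x_1\cdots x_{t-1}]$, gives
$$c_t=(I+X^\dagger X)^{-1}X^\dagger x_t,\qquad \sigma_t^2=1+x_t^\dagger(I+XX^\dagger)^{-1}x_t .$$
The remaining claims follow from these formulas. ∎

We use two consequences. First, suppose that an input $S$ is determined by a segment on which $d\mathbb P/d\mathbb P'\ge1/D$. The power constraint gives $\mathbb E'[\|S\|^2/D]\le\ell T\rho$, and hence
$$\mathbb P'\big(\|S\|^2>C\rho D\big)\le\ell T/C.\tag{4}$$

Second, by the Cauchy–Binet formula and Hadamard's inequality, $\det(I+X^\dagger X)$ is at most the sum, over sets of at most $m$ columns, of the products of their squared norms. The same holds for $U$ with sets of at most $n$ columns. So if $p_s$ is nondecreasing and vanishes for $s\le0$, then
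$$\|x_s\|^2\le C\rho^{p_s}\ \ (s\le t)\quad\Longrightarrow\quad\Delta_t\le C\rho^{\,n(p_t+\dots+p_{t-m+1})}.\tag{5}$$
When $\ell m<n$, we have in the same way
$$\|U_s\|^2\le C\rho^{p_s}\ \ (s\le t)\quad\Longrightarrow\quad\Delta^f_t\le C\rho^{\sum_jw_jp_{t+1-j}}.\tag{6}$$

**Theorem 1.** *For all $m,n$, all $T\ge2$ and all $r>0$,*
$$d_{\rm id}(r)\le\max\{\Phi_T-1-nrT,\ \Phi_{T-1}-1\}.$$

*Proof.* Fix $0<\beta<b$ and put $E=\max\{\Phi_T-1-n\beta,\ \Phi_{T-1}-1\}$. Define a law $\mathbb Q$ as follows.

- The variables $(\mu,\xi,Y_{T-2})$ have law $\mathbb P^0$, so $Y_{T-2}$ is pure noise.
- Given these, $y_{T-1}$ is $\mathcal{CN}(0,\nu I)$, where $\nu=\min(\sigma_{T-1}^2,\rho^\beta)$.
- Given all of the above, $y_T$ has its true conditional law.

We show that $\mathbb P$ is at least $c\rho^{-E}\mathbb Q$ on a likely event, and that decoding fails under $\mathbb Q$.

Let $\mathcal G$ be the event that $\|x_t\|^2\le C\rho^{\Phi_t}$ for all $t\le T-1$, that $\|Y_{T-2}\|\le C$, and that $\|y_{T-1}\|^2\le C\nu$. Apply (4) with $D=\Delta_{t-1}$, and use (5) and induction on $t$. This shows that $\mathbb Q(\mathcal G)\ge0.9$ for large $C$.

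On $\mathcal G$ we have $\|y_{T-1}-Y_{T-2}c_{T-1}\|\le C\sigma_{T-1}$. Lemma 1 and (5) then give, on $\mathcal G$,
$$\frac{d\mathbb P}{d\mathbb Q}\ge\frac{c}{\Delta_{T-2}}\Big(\frac{\nu}{\sigma_{T-1}^2}\Big)^n=c\min\Big\{\frac1{\Delta_{T-2}},\frac{\rho^{n\beta}}{\Delta_{T-1}}\Big\}\ge c\rho^{-E}.\tag{7}$$
In particular, $\mathbb E_{\mathbb Q}[\mathbf 1_{\mathcal G}\|x_T\|^2]\le C\rho^{1+E}$. So for large $\rho$ the event
$$\mathcal G'=\mathcal G\cap\{\sigma_T^2\le\rho^{E+2}\}\cap\{\|y_T-Y_{T-1}c_T\|\le C\sigma_T\}$$
has $\mathbb Q(\mathcal G')\ge0.8$.

On $\mathcal G'$ we can write $y_T=\sigma_T(\alpha y_{T-1}+z)$ with $|\alpha|\le1$ and $\|z\|\le C$. Split $\mathcal G'$ into $O(\log^2\rho)$ parts according to the integers $i,j\ge0$ with $2^i\le\nu<2^{i+1}$ and $2^j\le\sigma_T^2<2^{j+1}$. On part $(i,j)$, the conditional density of $(y_{T-1},y_T)$ given $(\mu,\xi,Y_{T-2})$ is at most $2^{-n(i+j)}$. On that part the pair lies in
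$$\big\{(y,y'):\ \|y\|^2\le C2^i,\ \ y'=2^{(j+1)/2}(\alpha y+z)\text{ for some }|\alpha|\le1,\ \|z\|\le C\big\}.$$
This set does not depend on $\mu$. Its volume is at most $C2^{ni}\cdot2^{nj}2^i\le C2^{n(i+j)}\rho^\beta$.

Under $\mathbb Q$ the message is independent of $(\xi,Y_{T-2})$, and for each value of $(\xi,Y_{T-2})$ the decoding regions are disjoint. Summing over the messages and the parts gives
$$\mathbb Q(\mathcal G'\cap\{\text{correct decision}\})\le C\rho^\beta\log^2\rho\,/\,|\mathcal M|\longrightarrow0 .$$
By (7), $P_e\ge c\rho^{-E}$ for large $\rho$. Letting $\beta\uparrow b$ completes the proof. ∎

## IV. Noisy Feedback with $\ell m\ge n$: Power-controlled Training

The protocol of this section works for every $\ell$. It is optimal when $\ell m\ge n$.

*Example 2 ($m=n=2$, $\ell=1$, $T=3$):* The transmitter sends a pilot of power $\rho$ from antenna 1, and the receiver returns its amplitude. The round-trip gain is a product of two independent gains, each of diversity two, so the return is lost with probability $\doteq\rho^{-2}$. If it arrives, the transmitter inverts the round-trip gain and sends a pilot and a data symbol from antenna 1. If it is lost, the transmitter sends them from antenna 2 with power $\rho^3$. For $b\le1$, the error probability is $\doteq\rho^{-2}\rho^{-2(3-b)}=\rho^{-(8-2b)}$, which meets Theorem 1. ∎

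### A. Rare Channels and Data Bursts

Our protocols have a parameter $\rho$. We show that both average powers are $\dot\le\rho$. Taking $\rho=\mathsf{SNR}^{1-o(1)}$ then meets the power constraints without changing any exponent.

Let $L=\log\rho$. Let $\mathcal N$ be the event that $H$, $H_f$, the matrix of all forward noise and the matrix of all feedback noise each have norm at most $L$. The probability that $\mathcal N$ fails decays faster than any power of $\rho$. We write $A\lesssim B$ if $A\le L^CB$ on $\mathcal N$ for all large $\rho$.

Fix unit vectors $a_1,\dots,a_N\in\mathbb C^m$ such that any $m$ or fewer are linearly independent. Fix $B_1,\dots,B_N\in\mathbb C^{n\times\ell}$ with unit columns such that any $n$ or fewer of the $N\ell$ columns are linearly independent. Generic choices have these properties. Extend both lists with period $N$, and put
$$h_t=\|Ha_t\|^2,\qquad k_t=\|H_fB_t\|^2,\qquad g_t=h_tk_t,\qquad \psi=\sigma_{\min}^2(H_M)\,k_1,$$
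where $H_M$ consists of the first $M$ columns of $H$.

Call a pair of weight vectors $(u,u')$ *admissible* if
$$0\le u_j\le n,\qquad 0\le u'_j\le\ell m,\qquad \sum_ju_j\le mn,\qquad\sum_ju'_j\le mn .$$
We measure how rare the channels are by
$$W=\max\Big\{\psi^{-1},\ \max_{(u,u')\text{ admissible}}\ \prod_{j=1}^Nh_j^{-u_j}k_j^{-u'_j}\Big\}.$$
In particular, $W\ge\prod_jg_j^{-u_j}$ whenever $0\le u_j\le\omega$ and $\sum_ju_j\le mn$.

**Lemma 2.** *If a random variable $S$ satisfies $0\le S\le\rho^C$ always, and $S\lesssim\rho^\alpha W$ for a real $\alpha$, then $\mathbb ES\ \dot\le\ \rho^\alpha$.*

*Proof.* The proof is in Appendix A. ∎

It therefore suffices to check that each power is $\lesssim\rho W$, and that an error forces $W\gtrsim\rho^d$.

For $e>0$, let $\mathcal Q_e$ be the set of points in the unit disc of a square grid with spacing $\rho^{-e/2}\exp\sqrt L$. Then $|\mathcal Q_e|\doteq\rho^e$. Let $A\in\mathbb C^{m\times k}$ have unit columns. A *$k$-stream burst along $A$ with power $P$ and size $e$* consists of the $k$ columns of $\sqrt PA$ as pilots, followed by data vectors $\sqrt PAq$ with $q\in\mathcal Q_e^k$. If $\widehat Y$ is the matrix of received pilots, the receiver decodes each data output $y$ by minimizing $\|y-\widehat Yq\|$. It does not need to know $A$ or $P$.

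On $\mathcal N$, the burst is decoded correctly whenever
$$P\,\sigma_{\min}^2(HA)\gtrsim\rho^e.\tag{8}$$
Indeed, the true $q$ leaves a residual of at most $(1+\sqrt k)L$. On the other hand $\sigma_{\min}(\widehat Y)\gtrsim\rho^{e/2}$, so distinct points $\widehat Yq$ are $\gtrsim\exp\sqrt L$ apart, which exceeds every power of $L$.

### B. Protocol

If $b\le1$, put $s_0=0$. Otherwise assume $mn>1$, and let $s_0$ be the least integer such that
$$s_0\ge N+1+M^2,\qquad (mn-1)F_{s_0+1-N}\ge MT.\tag{9}$$
In this case we also assume
$$b\le M(T-2-M-s_0).\tag{10}$$
Since $s_0=O(\log T)$, condition (3) implies (10). The transmitter is silent in every slot in which no signal is specified.

**Phase 1 (search).** In slots $t=1,\dots,T-2$, until it stops, the transmitter sends $x_t=\rho^{F_t/2}a_t$. The receiver answers with $U_t=\|y_t\|B_t$. We say that the transmitter *hears* slot $t$ if $\|Z_t\|\ge L^5$. It stops at the first slot $s$ that it hears, and sets $\hat g=\|Z_s\|^2\rho^{-F_s}$.

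**Phase 2 (rank test, only if $s_0>0$ and $s=1$).** Slots $N+2,\dots,N+1+M^2$ form $M$ groups of $M$ slots. In group $i$ the transmitter sends one pilot of power $\rho^i$ from each of its first $M$ antennas. It ends the test as soon as it hears the last slot of a group. If this is group $i$ and it receives $Z$, it sets $\hat\psi=\|Z\|^2\rho^{-i}$.

The receiver takes part in the test if $s_0>0$, $\|y_1\|\ge L^3$ and $\|y_{N+1}\|\le L$. It then answers the last slot of each group with $\sigma_{\min}(\widehat Y)B_1$, where $\widehat Y$ collects the outputs of that group. All its other answers are as in Phase 1.

**Phase 3 (data).** The transmitter sends one burst, chosen from the following table.

| Case | Outcome | Burst along | Size | Power |
|---|---|---|---|---|
| (a) | $s=1\le s_0$, rank test heard | first $M$ antennas | $1$ | $\rho/\hat\psi$ |
| (b) | $s=1\le s_0$, rank test not heard | $a_1$ | $M$ | $\rho^{M+1}$ |
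| (c) | $2\le s\le s_0$ | $a_s$ | $M$ | $\rho^M/\hat g$ |
| (d) | $s_0<s\le T-2$ | $a_s$ | $b$ | $\rho^b/\hat g$ |
| (e) | no stop | $a_{T-1}$ | $b$ | $\rho^{F_{T-1}}$ |

The *early* bursts (a)–(c) start their pilots in slot $s_0+1$ and carry data in slots $s_0+M+1,\dots,T-2$. The *late* bursts (d) and (e) use slots $T-1$ and $T$. By (10), each format can carry a common message set of size $\doteq\rho^b$.

The receiver decodes a late burst if $s_0=0$ or $\|y_{T-1}\|>L$. Otherwise it decodes an early burst, with $M$ streams if $\|y_{s_0+M}\|>L$ and with one stream if not. For $M=1$ the two early formats coincide.

**Theorem 2.** *If $0<b\le1$, or if $mn>1$ and (10) holds, then $d(r)\ge F_T-1-\omega rT$.*

*Proof.* We work on $\mathcal N$, with $\rho$ large.

*Measurements.* For a search pilot answered as in Phase 1, $\|Z_t\|$ differs from $(\rho^{F_t}g_t)^{1/2}$ by at most $L^3$. Hence
$$\text{slot $t$ not heard}\ \Rightarrow\ g_t\lesssim\rho^{-F_t},\qquad\text{slot $s$ heard}\ \Rightarrow\ \tfrac12\le\hat g/g_s\le2\ \text{ and }\ \|y_s\|\ge L^3.\tag{11}$$
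Suppose that $\|y_1\|\ge L^3$ and the search is still running in slot $N+1$. That slot repeats the direction $a_1$ with more power, so $\|y_{N+1}\|\ge L^3-2L>L$. Thus the rank test never disturbs a running search.

If $s=1\le s_0$, then $\|y_1\|\ge L^3$ and $x_{N+1}=0$, so the receiver does take part in the test. Noise moves $\sigma_{\min}(\widehat Y)$ by at most $L$. So a group $i$ that is not heard gives $\psi\lesssim\rho^{-i}$, and a group that is heard gives $\frac12\le\hat\psi/\psi\le2$.

*Transmitter power.* Every power is bounded by a fixed power of $\rho$, also outside $\mathcal N$. We check that each is $\lesssim\rho W$. If no slot before $t$ was heard, then (1) and (11) give
$$W\ge\prod_{j\le N,\ j<t}g_{t-j}^{-w_j}\gtrsim\rho^{F_t-1}.\tag{12}$$
This covers the search and case (e). The bound $W\ge1/\psi$ covers the rank test and cases (a) and (b).

In case (c),
$$W\ge g_s^{-1}g_{s-1}^{-(M-1)}\gtrsim\rho^{M-1}/g_s .$$
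These weights are admissible because $\omega\ge M$, and because $N\ge2$ when $M\ge2$.

In case (d) with $b\le1$, it suffices that $W\ge1/g_s$. In case (d) with $b>1$, the slots $s-N,\dots,s-1$ were not heard, so $g_j\lesssim\rho^{-F_{s-N}}$ for every $j$. Using the weights $w_j$ and then (9),
$$W\gtrsim g_s^{-1}\rho^{(mn-1)F_{s-N}}\ge\rho^b/g_s .$$
Lemma 2 now gives $\mathbb E\|x_t\|^2\ \dot\le\ \rho$.

*Receiver power.* We always have $\|U_t\|^2\le\ell\|y_t\|^2$. Moreover,
$$\mathbb E\|y_t\|^2\le2L^2\,\mathbb E\|x_t\|^2+\rho^C\,\mathbb E\big[\|H\|^2\mathbf 1_{\|H\|>L}\big]+2n\ \dot\le\ \rho .$$

*Errors.* In cases (a), (c) and (d), condition (8) holds because $k_j\lesssim1$. In case (b) it holds because slot 1 was heard, so $h_1\gtrsim g_1\gtrsim\rho^{-1}$. When (8) holds, every pilot of the burst arrives with norm greater than $L$, while silent slots have norm at most $L$. So the receiver also identifies the format correctly.

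An error on $\mathcal N$ therefore requires case (e) together with $h_{T-1}<\rho^{b-F_{T-1}}$. In that event,
$$W\ge h_{T-1}^{-\omega}\prod_{2\le j\le N,\ j<T}g_{T-j}^{-w_j}\gtrsim\rho^{F_T-1-\omega b}.$$
Apply Lemma 2 to the indicator of an error. ∎

### C. The Optimal Tradeoff

**Theorem 3.** *Let $\ell m\ge n$. If $0<r\le1/T$, or if (3) holds, then*
$$d(r)=d_{\rm id}(r)=\Phi_T-1-nrT .$$

*Proof.* Here $\omega=n$ and $F_t=\Phi_t$, so Theorem 2 gives the lower bound. By (1) and (2),
$$\Phi_T-\Phi_{T-1}=n(\Phi_{T-1}-\Phi_{T-1-m})\ge n(\Phi_{T-1}-\Phi_{T-2})\ge n\big(1+(mn-1)\Phi_{T-1-m}\big).$$
The right side is at least $nb$. This is clear for $b\le1$, and otherwise it follows from (9) because $s_0\le T-2$. So the first term attains the maximum in Theorem 1. ∎

Since $d_{\rm id}$ does not depend on $\ell$, taking $\ell=n$ determines it for all $m$ and $n$.

## V. Noisy Feedback with $\ell m<n$: Power-controlled Feedback

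In this section $\omega=\ell m\le n-1$ and $N\ge2$.

*Example 3 ($m=1$, $n=2$, $\ell=1$):* With noiseless feedback the pilot exponents are $1,3,7,15,\dots$. Over the noisy link, the transmitter may hear nothing simply because the feedback channel has faded. Each feedback symbol tests only one coefficient of $H_f$, so this event is not very rare. It holds the exponents of a transmitter that has heard nothing to $1,2,4,7,12,\dots$. A receiver that has heard nothing, however, knows that the forward channel has faded. It can spend more power than the transmitter can, and this recovers a factor of order $T$. ∎

**Theorem 4.** *Let $\ell m<n$. There are constants $c_1,c_2>0$, depending only on $m,n,\ell$, such that whenever (3) holds,*
$$c_1T\lambda^T\le d(r)\le c_2T\lambda^T .$$
*In particular, $d(r)/d_{\rm id}(r)=\Theta\big(T(\lambda/\Lambda)^T\big)$ tends to zero exponentially in $T$.*

### A. Converse

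Under $\mathbb P^f$, inequality (4) applies to both $x_t$ and $U_t$ with $D=\Delta^f_{t-1}$. By (6) and induction, with $\mathbb P^f$-probability at least $0.9$,
$$\|x_t\|^2\le C\rho^{F_t}\quad\text{and}\quad\|U_t\|^2\le C\rho^{F_t}\qquad\text{for all }t .$$
The inputs $x_t$ are functions of $\mu$, $\xi$ and the $Z_t$. These variables have the same joint law under $\mathbb P^f$ and $\mathbb P^0$, since the $Z_t$ are pure noise under both. So the bounds on the $x_t$ also hold with $\mathbb P^0$-probability at least $0.9$. By (5), they imply $\Delta_t\le C\rho^{mnF_t}$.

Under $\mathbb P^0$, inequality (4) applies to $U_t$ with $D=\Delta_t\Delta^f_{t-1}$. Define $R_t=0$ for $t\le0$, and for $t\ge1$
$$R_t=1+mnF_t+\sum_jw_jR_{t-j}.$$
By (6) and induction, with $\mathbb P^0$-probability at least $0.8$ we have $\|U_t\|^2\le C\rho^{R_t}$ for all $t$, and $\Delta_T\Delta^f_{T-1}\le C\rho^{R_T}$.

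Under $\mathbb P^0$ the decision is independent of the message, so it is wrong with probability at least $1/2$. Lemma 1, applied to the segment ending with $y_T$, gives $P_e\ge c\rho^{-R_T}$.

Finally, $1+mnF_t\le c_2\lambda^t$ for a constant $c_2$ depending only on $m,n,\ell$. Since $\sum_jw_j\lambda^{-j}=1$,
$$R_t\lambda^{-t}\le c_2+\max_{1\le j\le N}R_{t-j}\lambda^{-(t-j)} .$$
Hence $R_T\le c_2T\lambda^T$. ∎

### B. Protocol

Put
$$K=\frac{(mn+2)\lambda^N}{\min(1,\lambda-1)},\qquad\kappa=\frac{\lambda^{-N}}{2N}.$$
Let $s_1$ be the least multiple of $N$ that satisfies (9) in place of $s_0$ and for which
$$\gamma:=\frac{F_{s_1}}{(K+1)\lambda^N}\ge2nMT .$$
Then $s_1=O(\log T)$. With $T'=T-2N-s_1$, condition (3) ensures that $b\le M(T'-M)$ and $T'\ge T/2$. Define
$$G_t=\gamma\lambda^t,\qquad q_t=(K+\kappa t)G_t .$$

**Phase 1.** In slots $1,\dots,s_1$, run the search and the rank test of Section IV, with $s_1$ in place of $s_0$. If the transmitter stops, it sends the corresponding early burst, ending in slot $T-2N$, and nothing else. If it does not stop, it goes on to Phases 2 and 3.

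**Phase 2.** Renumber the next $T'$ slots as $1,\dots,T'$. We call the receiver *deaf at $t$* if all its outputs in Phase 1 had norm below $L^3$, and its outputs in slots $1,\dots,t$ of Phase 2 had norm below $2\rho^{b/2}$. The receiver sends
$$U_t=\begin{cases}\rho^{q_t/2}B_t&\text{if it is deaf at }t,\\ \min(\|y_t\|,\rho^{G_t/2})\,B_t&\text{otherwise.}\end{cases}$$
The transmitter sends $x_t=\sqrt{P_t}\,a_t$. It calls slot $t$ an *alarm* if
$$\|Z_t\|^2\ge L^{10}\max\{1,\min(P_t,\rho^{G_t})\}.$$
Every alarm is heard. The transmitter's powers are
$$P_t=\begin{cases}\rho^{G_t}&\text{if it has heard no earlier slot of Phase 2,}\\ \rho^{q_{t-1}}&\text{if slot $t-1$ was an alarm,}\\0&\text{otherwise.}\end{cases}$$

**Phase 3.** In the last $2N$ slots, the transmitter sends the message $N$ times, as a two-slot burst of size $b$ along each of $a_1,\dots,a_N$. All these bursts have power
$$P^*=\max\{\rho^{F_{s_1+1}},P_1,\dots,P_{T'}\}.$$
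The receiver is silent. If one of the $N$ pilots arrives with norm greater than $L$, it decodes the burst with the strongest pilot. Otherwise it decodes an early burst.

Appendix B shows that this protocol meets the power constraints and has diversity order at least $q_{T'}\ge c_1T\lambda^T$. This completes the proof of Theorem 4.

## VI. Numerical Results

Table II lists the exact maximum diversity order $\lim_{r\downarrow0}d(r)=\Phi_T-1$ given by Theorem 3.

**Table II. Maximum diversity order when $\ell m\ge n$.**

| $(m,n,\ell)$ | $T=4$ | $T=6$ | $T=8$ | $T=10$ | $\Lambda$ |
|---|---|---|---|---|---|
| $(2,1,1)$ | 6 | 19 | 53 | 142 | 1.618 |
| $(1,2,2)$ | 14 | 62 | 254 | 1022 | 2 |
| $(2,2,1)$ | 24 | 188 | 1412 | 10548 | 2.732 |
| $(4,2,1)$ | 26 | 240 | 2132 | 18872 | 2.974 |

For comparison, take $m=n=2$ and $T=10$. The protocol of [1] has maximum diversity order 20. The protocol of [2] needs $m$ pilots per round, so at most four rounds fit before the data, and they give 340. The optimum is 10548. For $m=1$ and $\ell\ge n$, the optimum $n+\dots+n^{T-1}$ equals the value in [2] for $T-1$ rounds, so that value cannot be improved.

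With $\ell=1$ and $m<n$, the noisy link lowers the growth rate from $\Lambda$ to $\lambda$. For $(m,n)=(1,2)$ it falls from 2 to 1.618, for $(1,4)$ from 4 to 1.928, and for $(2,4)$ from 4.828 to 2.974.

## VII. Extension to Correlated Fading

The conclusions of [1] raise the questions of correlated forward and feedback channels and of other fading laws. Our results extend to a broad class of such models.

**Corollary 1.** *Theorems 1–4 remain true if $(H,H_f)$ has a joint density $f$ with $c\varphi_1\le f\le C\varphi_2$, where $\varphi_1$ and $\varphi_2$ are densities with i.i.d. zero-mean circular Gaussian entries.*

*Proof.* The error probability and the average powers of a protocol are integrals of nonnegative functions against the channel density. They grow by at most $1/c$ when $f$ is replaced by $\varphi_1$, which transfers the converses. They grow by at most $C$ when $\varphi_2$ is replaced by $f$, which transfers the achievability results. A change in the variance of the Gaussian entries only rescales $\mathsf{SNR}$ by a constant. ∎

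Every nondegenerate jointly Gaussian law satisfies the hypothesis. This covers Rician fading, antenna correlation, and correlation between the two links, provided the joint covariance is nonsingular.

## VIII. Conclusions

The diversity order of a two-way FDD link is finite for every coherence time and every positive multiplexing gain, even with noiseless output feedback. For $mn>1$ it grows exponentially with the coherence time. When $\ell m\ge n$ we have found it exactly, and the noisy feedback link costs nothing. When $\ell m<n$ we have found its order, and the feedback link sets the rate of growth.

Some cases remain open. We have not found the constant in Theorem 4. The results leave out multiplexing gains within $O(\log T/T)$ of $\min(m,n)$, and the scalar channel for $r>1/T$. Perfectly reciprocal channels fall outside Corollary 1. Finally, as in [1] and [2], the gains rely on very large powers used very rarely, and a peak power constraint would change the tradeoff.

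## Appendix A: Proof of Lemma 2

We first show that $\mathbb EW^\theta<\infty$ for $0<\theta<1$.

The logarithm of $\prod_jh_j^{-u_j}$ is linear in $u$. So its maximum over admissible $u$ is attained at a vertex, which has $u_j=n$ on a set $J$ of at most $m$ indices and $u_j=0$ elsewhere. The vectors $(Ha_j)_{j\in J}$ are jointly nondegenerate Gaussian, so their density is at most a constant times an i.i.d. Gaussian density. A Gaussian vector $z\in\mathbb C^n$ with i.i.d. entries has $\mathbb E\|z\|^{-2\theta n}<\infty$. Hence $\mathbb E\prod_{j\in J}h_j^{-\theta n}<\infty$.

Let $f_{j1},\dots,f_{j\ell}$ be the columns of $B_j$. Then $k_j\ge\prod_i\|H_ff_{ji}\|^{2/\ell}$, so
$$\prod_jk_j^{-u'_j}\le\prod_{j,i}\|H_ff_{ji}\|^{-2u'_j/\ell}.$$
Each weight $u'_j/\ell$ on the right is at most $m$, and these weights total at most $mn$. The previous argument applies with $m$ and $n$ exchanged. Since $H$ and $H_f$ are independent, the second term in the definition of $W$ has a finite moment of order $\theta$.

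For the first term, $\sigma_{\min}^{-2}(H_M)\le\sum_i\delta_i^{-2}$, where $\delta_i$ is the distance from column $i$ of $H_M$ to the span of the other columns. Each $\delta_i$ is distributed as the norm of a standard complex Gaussian vector of dimension $n-M+1\ge1$. Also $k_1\ge\|H_ff_{11}\|^2$. By independence, $\mathbb E\psi^{-\theta}<\infty$.

Now write $S=S^{1-\theta}S^\theta$ on $\mathcal N$. This gives
$$\mathbb ES\le\rho^{C(1-\theta)}\,(L^C\rho^\alpha)^\theta\,\mathbb EW^\theta+\rho^C\,\mathbb P(\mathcal N^c).$$
So $\mathbb ES\ \dot\le\ \rho^{C(1-\theta)+\theta\alpha}$ for every $\theta<1$. Let $\theta\uparrow1$. ∎

## Appendix B: Achievability in Theorem 4

We work on $\mathcal N$, with $\rho$ large. If the transmitter stops in Phase 1, then by (11) the receiver is never deaf, and the proof of Theorem 2 applies. Assume from now on that it does not stop. By (12),
$$W\gtrsim\rho^{F_{s_1+1}-1}\ge\rho^{F_{s_1}}.\tag{13}$$
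For $t\le N$ we have $G_t\le q_t\le F_{s_1}$. So (13) proves both of the following lemmas for $t\le N$. For $t>N$, we call the slots $t-N,\dots,t-1$ the *window*.

**Lemma 3.** *If the transmitter has heard no slot of Phase 2 before $t$, then $W\gtrsim\rho^{G_t}$.*

*Proof.* In each slot $u$ of the window, the receiver's amplitude is either $\|y_u\|$ or at least $\rho^{G_u/2}$. Since $P_u=\rho^{G_u}$ and $h_u\lesssim1$, in both cases not hearing implies $g_u\lesssim\rho^{-G_u}$. Now use the weights $w_j$ and the identity $\sum_jw_jG_{t-j}=G_t$. ∎

**Lemma 4.** *If the receiver is deaf at $t$, then $W\gtrsim\rho^{q_t}$.*

*Proof.* Put $S_t=\sum_jw_jq_{t-j}$. Then
$$q_t-S_t=\kappa G_t\sum_jjw_j\lambda^{-j}\le\kappa NG_t=\tfrac12G_{t-N}.$$
So it suffices to find admissible weights that give $W\gtrsim\rho^{S_t+G_{t-N}/2}$. Note that $nb\le\gamma/2\le G_u/2$ for every $u\ge1$.

The receiver is deaf at every $u\le t$. Hence $P_uh_u\lesssim\rho^b$, and $\|Z_u\|$ is within $L$ of $(\rho^{q_u}k_u)^{1/2}$. For $u\le t-1$ this gives three facts:

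1. If $u$ is an alarm, then $h_{u+1}\lesssim\rho^{-(q_u-b)}$.
2. If $u$ is not an alarm, then $k_u\lesssim\rho^{-(q_u-G_u)}$.
3. If $u$ is not heard, then $k_u\lesssim\rho^{-q_u}$.

*Case 1: the window contains an alarm.* For $u=t-j$, put weight $w_j$ on $h_{u+1}$ if $u$ is an alarm, and on $k_u$ if it is not. By facts 1 and 2, these weights give an exponent of at least $S_t-mnG_t$. Each weight is at most $\omega\le n-1$, so there is room to improve them.

- If some slot of the window is not an alarm, the weights on the $h$'s total at most $mn-1$. Add one unit to the weight of an alarm. This gains at least $q_{t-N}-b\ge(K\lambda^{-N}-1)G_t$.
- If every slot of the window is an alarm, move one unit of weight from $j=N$ to $j=1$. This gains $q_{t-1}-q_{t-N}\ge(\lambda-1)K\lambda^{-N}G_t$.

The new weights are admissible. By the choice of $K$, the gain is at least $(mn+1)G_t$ in both situations. So the exponent is at least $S_t+G_t$.

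*Case 2: the window contains no alarm.* Suppose that a slot $u$ is heard and $u+N\le t-1$. Then $k_{u+N}=k_u\ge\rho^{-q_u}$. Also
$$q_{u+N}-q_u\ge K(1-\lambda^{-N})G_{u+N}\ge2G_{u+N},$$
so slot $u+N$ is an alarm. By iteration, any slot heard before the window would produce an alarm inside it. Hence no slot of Phase 2 before the window was heard.

Let $s$ be the first heard slot of the window, or $s=t-1$ if there is none. There has been no alarm, so the transmitter is silent in the rest of the window. Any later heard slot of the window would then be an alarm. Thus $s$ is the only slot of the window that can have been heard.

Since $P_s=\rho^{G_s}$, we have $h_s\lesssim\rho^{-(G_s-b)}$. Put weight $w_j$ on each $k_{t-j}$ and weight $n$ on $h_s$. By facts 2 and 3, the exponent is at least
$$S_t-\omega G_s+n(G_s-b)\ge S_t+G_s-nb\ge S_t+\tfrac12G_{t-N}.\qquad∎$$

*Power.* If the receiver is not deaf at $t$, then
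$$\|Z_t\|\le L^3\max\{1,\min(P_t,\rho^{G_t})\}^{1/2},$$
so slot $t$ is not an alarm. An alarm in slot $t-1$ therefore implies that the receiver was deaf at $t-1$, and Lemma 4 gives $W\gtrsim\rho^{q_{t-1}}$. Together with Lemma 3 and (13), this shows that every $P_t$, and also $P^*$, is $\lesssim\rho W$.

When the receiver is deaf, its power is $\ell\rho^{q_t}\lesssim W$ by Lemma 4. Otherwise its power is at most $\ell\|y_t\|^2$, whose mean is bounded as in Theorem 2. By Lemma 2, both average powers are $\dot\le\rho$.

*Errors.* Suppose that the receiver is not deaf at $T'$. There are two possibilities.

- Some pilot of Phase 1 arrived with norm at least $L^3$. Then $h_j\ge\rho^{-F_{s_1}}$ for some $j$. By (2) and (9), $F_{s_1+1}-F_{s_1}\ge b$.
- Some pilot of Phase 2 arrived with norm at least $2\rho^{b/2}$. Then $P_uh_u\ge\rho^b$ for some $u$.

In both cases $P^*h_j\ge\rho^b$ for some $j$. So the burst with the strongest pilot satisfies (8) and is decoded correctly.

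An error on $\mathcal N$ thus requires that the receiver be deaf at $T'$. Lemmas 2 and 4 give $P_e\ \dot\le\ \rho^{-q_{T'}}$. Finally, $F_{s_1}=\Theta(\lambda^{s_1})$ and $T'\ge T/2$, so
$$q_{T'}\ge\kappa T'\gamma\lambda^{T'}=\frac{\kappa T'F_{s_1}\lambda^{T-s_1-3N}}{K+1}\ge c_1T\lambda^T,$$
with $c_1$ depending only on $m,n,\ell$. ∎
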